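\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Blow-up or grow-up at the threshold]{A short proof of blow-up or grow-up at the threshold for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation between the $L^2$-critical and $H^1$-critical powers, at the mass and energy of the ground state. Gustafson and Inui proved that a solution with negative virial functional, other than the special solution $Q^+$, blows up or grows up in each time direction. They reduced this to the known finite-variance case by a nonlinear profile decomposition and modulation analysis. We give a short reduction that uses neither. Two explicit test functions in the sharp Gagliardo--Nirenberg inequality yield a damped differential inequality for the localized variance, and finite variance follows from it.
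\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

This note concerns the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
 i\partial_t u+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R^d),
\end{equation}
where $d\ge1$, $p>1+4/d$, and $p<(d+2)/(d-2)$ if $d\ge3$. It has a unique maximal solution, which is continuous in time with values in $H^1$ and conserves the mass and the energy
\[
 M(u)=\|u\|_{L^2}^2,\qquad
 E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1};
\]
see \cite{Caz03}. The solution \emph{blows up} in positive time if its forward lifespan is finite. It \emph{grows up} in positive time if it exists on $[0,\infty)$ and $\limsup_{t\to\infty}\|\nabla u(t)\|_{L^2}=\infty$. The same words are used for negative time. The ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. It decays exponentially.

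Put $s_c=\frac d2-\frac2{p-1}$. When the scale-invariant quantity $M^{(1-s_c)/s_c}E$ is smaller than its value at $Q$, a solution either scatters, or else blows up or grows up in each time direction. The blow-up or grow-up part is due to Holmer and Roudenko \cite{HoRo10} for the 3d cubic equation; see Akahori and Nawa \cite{AkNa13} and Du, Wu, and Zhang \cite{DWZ16} for general $d$ and $p$. Recently Yang \cite{Yan26} and Liu and Yang \cite{LiYa26} excluded grow-up when $d\ge2$ and $s_c\le1/2$. All these results require a positive distance from the threshold.

The threshold itself was studied by Duyckaerts and Roudenko \cite{DuRo10} for $d=p=3$, and by Campos, Farah, and Roudenko \cite{CFR22} in general. They constructed a radial solution $Q^+$ with the mass and energy of $Q$ and with $\|\nabla Q^+(0)\|_{L^2}>\|\nabla Q\|_{L^2}$. It approaches $e^{it}Q$ exponentially in $H^1$ as $t\to\infty$ and blows up in negative time. We will use the following part of their classification.

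\begin{theorem*}[Threshold solutions of finite variance, {\cite[Theorem 1.3]{CFR22}}]
Suppose that $M(u_0)=M(Q)$, $E(u_0)=E(Q)$, $\|\nabla u_0\|_{L^2}>\|\nabla Q\|_{L^2}$, and $|x|u_0\in L^2$. Then $u$ blows up in both time directions, unless $u=Q^+$ up to symmetries.
\end{theorem*}

Here the symmetries are phase rotation, space and time translation, scaling, and time reversal $u(t)\mapsto\overline{u(-t)}$.

\subsection{Main result}

Let
\[
 K(f)=\|\nabla f\|_{L^2}^2-\frac{d(p-1)}{2(p+1)}\|f\|_{L^{p+1}}^{p+1}
\]
be the virial functional. We give a new proof of the following theorem, in which neither finite variance nor symmetry is assumed.

\begin{theorem}[Gustafson and Inui {\cite[Theorem 1.1]{GuIn23}}]\label{thm:main}
Assume that
\begin{equation}\label{MEN}\tag{MEN}
 M(u_0)=M(Q),\qquad E(u_0)=E(Q),\qquad K(u_0)<0.
\end{equation}
Then either $u=Q^+$ up to symmetries, or in each of the two time directions $u$ blows up or grows up.
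\end{theorem}

\begin{remark}
The second alternative comprises cases (1)--(4) of \cite[Theorem 1.1]{GuIn23}. By scaling, the theorem extends to all data for which $M^{(1-s_c)/s_c}E$ equals its value at $Q$ and $K(u_0)<0$.
\end{remark}

\subsection{Idea of the proof}

As in \cite{GuIn23}, the task is to show that a solution of \eqref{NLS} which satisfies \eqref{MEN} and is bounded in $H^1$ on $[0,\infty)$ has finite variance. The variance localized at scale $R$ obeys $J_R''=8K(u)+A_R(u)$. Since $K(u(t))$ may tend to zero, the error $A_R$ has to be small \emph{relative to} $|K|$.

In \cite{GuIn23}, a nonlinear profile decomposition and the theory below the threshold show that the orbit is precompact modulo translations. Modulation analysis then bounds $A_R$, controls the translation parameter, and gives exponential convergence to the ground state, from which finite variance is deduced. For a related equation with a potential, Ardila, Ma, and Wang \cite{AMW26} need compactness only along a sequence of times, but they also use profiles and modulation.

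We start instead from the fact that a threshold function $f$ minimizes the energy up to an error $O(K(f)^2)$, among functions with its mass and nearly its $L^{p+1}$ norm (Lemma \ref{lem:min}). The first variation of the energy along a mass-preserving deformation is therefore $O(|K(f)|)$. We use two deformations. A change of phase gives $|J_R'|\lesssim R|K|$. A stretching of one coordinate in the exterior region gives $A_R\le4|K|$, provided that the exterior mass is small. Together they give
\[
 J_R''\le4K(u)\le-\frac cR|J_R'|\qquad\text{as long as } J_R\le\eps_0R^2 .
\]
Because of the damping, $J_R$ can increase only by $O(R|J_R'(0)|)=o(R^2)$, so the condition on $J_R$ never fails. Hence $J_R$ is concave and nondecreasing, and it is bounded by the variance of a translate of $Q$.

Several ingredients come from earlier work. The change of phase is due to Banica \cite{Ban04}. It was combined with the virial identity at this threshold, for finite variance, in \cite{DuRo10}. Controlling $A_R$ by the exterior mass and closing by continuity goes back to Ogawa and Tsutsumi \cite{OgTs91}; see also \cite{AkNa13,DWZ16}. Virial weights depending on one coordinate at a time appear, for instance, in \cite{Yan26,LiYa26}. The deduction of finite variance from the monotonicity of $J_R$ is taken from \cite[Section 5.2]{DuRo10} and \cite{GuIn23}. What appears to be new is the stretching argument (Lemma \ref{lem:error}), which replaces modulation, and its use in the damped inequality (Proposition \ref{prop:tight}), which replaces the profile decomposition.

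Apart from textbook material, we quote only the sharp Gagliardo--Nirenberg inequality and the finite-variance theorem above. The latter identifies $Q^+$ in the last step, exactly as in \cite{GuIn23}, and we do not reprove it.

\section{Preliminaries}

Constants denoted by $C$ or $c$, or implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$, $p$, and the cutoff $\chi$ fixed below. Spatial integrals are over $\R^d$ unless otherwise indicated.

\subsection{Variational structure}

Set
\[
 \alpha=\frac{d(p-1)}4>1,\qquad V(f)=\frac2{p+1}\|f\|_{L^{p+1}}^{p+1},
\]
so that $2E(f)=\|\nabla f\|_{L^2}^2-V(f)$ and $K(f)=\|\nabla f\|_{L^2}^2-\alpha V(f)$. The Pohozaev identity $K(Q)=0$ gives $\|\nabla Q\|_{L^2}^2=\alpha V(Q)$ and $2E(Q)=(\alpha-1)V(Q)$. Consequently, if $E(f)=E(Q)$, then
\begin{equation}\label{eq:K}
 -\frac{K(f)}{\alpha-1}=V(f)-V(Q)=\|\nabla f\|_{L^2}^2-\|\nabla Q\|_{L^2}^2 .
\end{equation}

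\begin{lemma}[Sharp Gagliardo--Nirenberg inequality \cite{Wei83,Kwo89}]\label{lem:GN}
If $g\in H^1$ and $M(g)=M(Q)$, then
\[
 \frac{V(g)}{V(Q)}\le\left(\frac{\|\nabla g\|_{L^2}^2}{\|\nabla Q\|_{L^2}^2}\right)^{\alpha}.
\]
Equality holds only for $g=e^{i\theta}\lambda^{d/2}Q(\lambda(\cdot-x_0))$ with $\theta\in\R$, $\lambda>0$, $x_0\in\R^d$. In particular, if also $V(g)=V(Q)$ and $\|\nabla g\|_{L^2}\le\|\nabla Q\|_{L^2}$, then $g=e^{i\theta}Q(\cdot-x_0)$.
\end{lemma}

It follows that \eqref{MEN} is preserved by the flow. Indeed, if $K(u(t))$ vanished at some time, then \eqref{eq:K}, Lemma \ref{lem:GN}, and uniqueness would make $u$ a standing wave, and we would have $K(u_0)=0$.

\begin{lemma}[Almost minimality]\label{lem:min}
Let $f\in H^1$ satisfy \eqref{MEN}. For every $g\in H^1$ with $M(g)=M(f)$,
\[
 E(f)-E(g)\le C\left\{K(f)^2+(V(g)-V(f))^2\right\}.
\]
\end{lemma}

\begin{proof}
Let $\tau=V(g)/V(Q)>0$. By convexity, $\tau^{1/\alpha-1}\ge1+(1/\alpha-1)(\tau-1)$. Multiplying by $\alpha\tau$ and subtracting $\tau$ gives $\alpha\tau^{1/\alpha}-\tau\ge(\alpha-1)\{1-(\tau-1)^2\}$. Thus, by Lemma \ref{lem:GN},
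\[
 E(g)\ge\tfrac12V(Q)(\alpha\tau^{1/\alpha}-\tau)\ge E(Q)-E(Q)(\tau-1)^2 .
\]
Finally, $E(f)=E(Q)$, and $|\tau-1|\lesssim|K(f)|+|V(g)-V(f)|$ by \eqref{eq:K}.
\end{proof}

\subsection{Localized virial identity}

Fix an even function $\chi\in C_0^\infty(\R)$ that equals $1$ on $[0,1]$ and is nonincreasing on $[0,\infty)$. Let $\varphi(r)=\int_0^r2s\chi(s)\,ds$. Then $\varphi$ and all its derivatives are bounded, $\min\{r^2,1\}\le\varphi(r)\le r^2$, and $\varphi''=2\chi+2r\chi'\le2$. For $R>0$, define
\[
 \varphi_R(x)=R^2\sum_{j=1}^d\varphi\Bigl(\frac{x_j}R\Bigr),\qquad
 b_R(r)=1-\frac12\varphi''\Bigl(\frac rR\Bigr),\qquad
 \Omega_R=\R^d\setminus[-R,R]^d .
\]
We have $\varphi_R=|x|^2$ outside $\Omega_R$ and $R^2\le\varphi_R\le|x|^2$ in $\Omega_R$. Moreover, $|\nabla\varphi_R|\lesssim R$ and
\begin{equation}\label{eq:b}
 0\le b_R\lesssim1,\qquad b_R=0\text{ on }[-R,R],\qquad |b_R'|^2+|b_R''|\lesssim R^{-2}.
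\end{equation}

For an $H^1$ solution $u$, the function $J_R(t)=\int\varphi_R|u(t)|^2\,dx$ is of class $C^2$, and the standard virial identities for smooth bounded weights with bounded derivatives (see \cite{Kav87,OgTs91,DWZ16}) read
\begin{align*}
 J_R'&=2\im\int\overline u\,\nabla\varphi_R\cdot\nabla u\,dx,\\
 J_R''&=\int\Bigl\{4\re\sum_{j,k}\partial_j\partial_k\varphi_R\,\partial_ju\,\partial_k\overline u
 -\Delta^2\varphi_R|u|^2-\frac{2(p-1)}{p+1}\Delta\varphi_R|u|^{p+1}\Bigr\}dx .
\end{align*}
The Hessian of $\varphi_R$ is diagonal, with entries $2-2b_R(x_j)$. Hence
\begin{equation}\label{eq:virial}
 J_R''=8K(u)+A_R(u),\qquad A_R=-8\sum_{j=1}^dT_j,
\end{equation}
where
\[
 T_j(f)=\int\Bigl\{b_R(x_j)|\partial_jf|^2-\frac14b_R''(x_j)|f|^2-\frac{p-1}{2(p+1)}b_R(x_j)|f|^{p+1}\Bigr\}dx .
\]

\section{Two variations}

In this section $f\in H^1$ is any function satisfying \eqref{MEN}. The first lemma is a form of Banica's inequality \cite{Ban04,DuRo10}.

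\begin{lemma}[Change of phase]\label{lem:phase}
We have $\bigl|\im\int\overline f\,\nabla\varphi_R\cdot\nabla f\,dx\bigr|\lesssim R|K(f)|$.
\end{lemma}

\begin{proof}
For $s\in\R$, the function $g=e^{is\varphi_R}f$ has the same modulus as $f$. By Lemma \ref{lem:min},
\[
 0\le CK(f)^2+E(g)-E(f)
 =CK(f)^2+s\im\int\overline f\,\nabla\varphi_R\cdot\nabla f\,dx+\frac{s^2}2\|f\nabla\varphi_R\|_{L^2}^2 .
\]
This polynomial in $s$ has nonpositive discriminant, and $\|f\nabla\varphi_R\|_{L^2}\lesssim R$.
\end{proof}

\begin{lemma}[Stretching]\label{lem:error}
If $\eta:=R^{-2}+\int_{\Omega_R}|f|^{p+1}dx\le1$, then
\[
 A_R(f)\le C\sqrt\eta\,|K(f)| .
\]
\end{lemma}

\begin{proof}
It is enough to prove, for each $j$, that
\begin{equation}\label{eq:goal}
 -T_j(f)\le C\bigl(s^{-1}K(f)^2+s\eta\bigr)\qquad\text{for all }s>0,
\end{equation}
and then to choose $s=|K(f)|/\sqrt\eta$. We treat $j=1$, the other indices being identical. Write $b=b_R(x_1)$ and $T=T_1(f)$. We may assume $T<0$. By \eqref{eq:b}, the last two terms in the definition of $T$ are $O(\eta)$, and the first is nonnegative. Therefore
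\begin{equation}\label{eq:small}
 |T|+\int b|\partial_1f|^2dx\lesssim\eta .
\end{equation}
This proves \eqref{eq:goal} for $s\ge1$.

Let $0<s<1$ and $a=1+sb_R$. Define new coordinates $y$ and a function $g$ by
\[
 y_1=\int_0^{x_1}\frac{dr}{a(r)},\qquad y_k=x_k\quad(k\ge2),\qquad g(y)=a(x_1)^{1/2}f(x).
\]
Since $1\le a\lesssim1$ and $a'$ is bounded, $x\mapsto y$ is a bi-Lipschitz diffeomorphism of $\R^d$ and $g\in H^1$. We have $dy=dx/a$ and $\partial_{y_1}=a\partial_{x_1}$. Hence $M(g)=M(f)$, $\|\partial_kg\|_{L^2}=\|\partial_kf\|_{L^2}$ for $k\ge2$, and
\begin{align*}
 \|\partial_1g\|_{L^2}^2&=\int\bigl|\partial_1f+s\bigl(b\,\partial_1f+\tfrac12b'f\bigr)\bigr|^2dx,\\
 V(g)&=\frac2{p+1}\int(1+sb)^{\frac{p-1}2}|f|^{p+1}dx .
\end{align*}
By \eqref{eq:b} and \eqref{eq:small}, $\|b\,\partial_1f+\frac12b'f\|_{L^2}^2\lesssim\eta$. We expand the square and use $\re\int b'f\,\partial_1\overline f\,dx=-\frac12\int b''|f|^2dx$. For $V(g)$ we use Taylor's formula and \eqref{eq:b}. The result is
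\begin{align*}
 \|\nabla g\|_{L^2}^2-\|\nabla f\|_{L^2}^2&=2s\int\bigl(b|\partial_1f|^2-\tfrac14b''|f|^2\bigr)dx+O(s^2\eta),\\
 V(g)-V(f)&=s\,\frac{p-1}{p+1}\int b|f|^{p+1}dx+O(s^2\eta).
\end{align*}
Thus $E(g)-E(f)=sT+O(s^2\eta)$ and $V(g)-V(f)=O(s\eta)$. Lemma \ref{lem:min} now gives
\[
 -sT\lesssim K(f)^2+s^2\eta^2+s^2\eta .
\]
As $\eta\le1$, this is \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Tightness of a bounded solution}

Until the end of Proposition \ref{prop:var}, $u$ is a solution on $[0,\infty)$ that satisfies \eqref{MEN} and
\[
 \mathbf A:=\sup_{t\ge0}\|u(t)\|_{H^1}<\infty .
\]
Fix $q\in(p+1,\infty)$ such that $H^1\subset L^q$.

\begin{proposition}\label{prop:tight}
There is a function $\eps(R)$, tending to $0$ as $R\to\infty$, such that for all large $R$ and all $t\ge0$,
\[
 \int_{\Omega_R}|u(t)|^2dx\le\eps(R),\qquad J_R''(t)\le4K(u(t))<0 .
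\]
\end{proposition}

\begin{proof}
Recall that $\int_{\Omega_R}|u(t)|^2dx\le R^{-2}J_R(t)$. By the H\"older and Sobolev inequalities, with $\beta=(q-p-1)/(q-2)>0$,
\[
 \int_{\Omega_R}|u(t)|^{p+1}dx\lesssim\mathbf A^{q(1-\beta)}\bigl(R^{-2}J_R(t)\bigr)^\beta .
\]
So by Lemma \ref{lem:error} there is $\eps_0=\eps_0(\mathbf A)>0$ such that $A_R(u(t))\le4|K(u(t))|$ whenever $R\ge1/\eps_0$ and $J_R(t)\le\eps_0R^2$. Under these two conditions, \eqref{eq:virial} and Lemma \ref{lem:phase} give
\begin{equation}\label{eq:damp}
 J_R''(t)\le4K(u(t))\le-\frac cR|J_R'(t)| .
\end{equation}
With this constant $c>0$, set
\[
 \eps(R)=\frac{J_R(0)}{R^2}+\frac{|J_R'(0)|}{cR}
 \lesssim\sum_{j=1}^d\int\Bigl\{\varphi\Bigl(\frac{x_j}R\Bigr)|u_0|^2+\Bigl|\varphi'\Bigl(\frac{x_j}R\Bigr)\Bigr||u_0||\partial_ju_0|\Bigr\}dx .
\]
Since $\varphi$ and $\varphi'$ are bounded and vanish at the origin, $\eps(R)\to0$ by dominated convergence.

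Take $R\ge1/\eps_0$ so large that $\eps(R)<\eps_0$. In particular $J_R(0)<\eps_0R^2$. On any interval $[0,t_*]$ where $J_R\le\eps_0R^2$, inequality \eqref{eq:damp} shows that $e^{ct/R}J_R'(t)$ is nonincreasing. Hence, on this interval,
\[
 J_R(t)\le J_R(0)+|J_R'(0)|\int_0^te^{-cs/R}ds\le\eps(R)R^2<\eps_0R^2 .
\]
By continuity, $J_R$ never reaches $\eps_0R^2$. Both this bound and \eqref{eq:damp} therefore hold for all $t\ge0$.
\end{proof}

\subsection{Finite variance through monotonicity}

\begin{proposition}\label{prop:var}
We have $|x|u_0\in L^2$.
\end{proposition}

\begin{proof}
For every large $R$, the function $J_R$ is concave and nonnegative on $[0,\infty)$, so $J_R'\ge0$. Integrating $J_R''\le4K(u)$ for one such $R$ gives
\[
 4\int_0^\infty|K(u(t))|\,dt\le J_R'(0)<\infty .
\]
Choose times $t_n\ge0$ with $K(u(t_n))\to0$ and $u(t_n)\rightharpoonup\psi$ weakly in $H^1$. By Rellich's theorem and the first bound in Proposition \ref{prop:tight}, $u(t_n)\to\psi$ in $L^2$. The sequence is bounded in $L^q$, so it also converges in $L^{p+1}$. From \eqref{eq:K} we obtain
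\[
 M(\psi)=M(Q),\qquad V(\psi)=V(Q),\qquad \|\nabla\psi\|_{L^2}\le\|\nabla Q\|_{L^2}.
\]
Thus $\psi=e^{i\theta}Q(\cdot-x_0)$ by Lemma \ref{lem:GN}. For every large $R$, the monotonicity of $J_R$ yields
\[
 \int_{[-R,R]^d}|x|^2|u_0|^2dx\le J_R(0)\le\lim_{n\to\infty}J_R(t_n)=\int\varphi_R|\psi|^2dx\le\int|x|^2Q(x-x_0)^2dx .
\]
The right-hand side is finite and independent of $R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that in one of the time directions $u$ neither blows up nor grows up. Time reversal preserves \eqref{MEN}, so we may assume it is the positive direction. Then $u$ exists on $[0,\infty)$ and is bounded in $H^1$ there. Proposition \ref{prop:var} gives $|x|u_0\in L^2$, and \eqref{eq:K} gives $\|\nabla u_0\|_{L^2}>\|\nabla Q\|_{L^2}$. Since $u$ does not blow up in positive time, the finite-variance theorem stated in the introduction shows that $u=Q^+$ up to symmetries.
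\end{proof}

\end{document}
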